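\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\im}{im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\oo}{\mathsf{o}}

\begin{document}

\title{Rank Functors and Quivers of Finite Multiplicative Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, over any field, the quivers whose representation ring is a finitely generated $\Z$-module modulo nilpotents. They are the trees whose identity representation is preprojective or preinjective, or equivalently the trees which avoid 73 explicit minors. This solves a classification problem raised by Kinser, who treated rooted trees. For all of these quivers we show that every rank functor comes from the global rank functor of a quiver of type $A$, that the resulting rank functions detect nilpotence in the representation ring, and that each of them counts direct summands in large tensor powers.
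\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field and $Q$ a finite connected quiver. The category $\rep(Q)$ of finite dimensional representations has a pointwise tensor product, whose unit $\one=\one_Q$ has $K$ at each vertex and the identity on each arrow. Its split Grothendieck ring is the \textbf{representation ring} $R(Q)$. A \textbf{rank functor} on $Q$ is a $K$-linear tensor functor $F$ from $\rep(Q)$ to vector spaces, and its \textbf{rank function} is the ring homomorphism $r_F\colon R(Q)\to\Z$ given by $r_F(V)=\dim F(V)$.

In \cite{Kin08}, Kinser constructed a \textbf{global rank functor} for every connected quiver, and showed that on a tree its rank function counts the direct summands isomorphic to $\one$. Composing the global rank functor of $Q'$ with pullback along a map $Q'\to Q$ gives a rank functor on $Q$. When $Q'$ is of type $A$ we call the map a \textbf{walk} and the result a \textbf{walk functor}. One would like to know whether this construction gives all rank functors, how much of $R(Q)$ these functors see, and whether they also count summands.

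The ring $R(Q)$ has been computed for several Dynkin and Euclidean quivers; see for example \cite{Her}. Idempotents in it are constructed in \cite{KS}. The strongest structure theorem that we know of is in \cite{Kin10}. Write $R(Q)_{red}$ for the quotient of $R(Q)$ by its nilradical, and say that $Q$ has \textbf{finite multiplicative type} if $R(Q)_{red}$ is a finitely generated $\Z$-module. Confirming a conjecture of Derksen, Kinser proved that trees with a unique sink have this property, and gave a splitting principle for their tensor powers. He then raised the problem of classifying all quivers of finite multiplicative type. He showed that they are trees, that they form a minor closed class, and that some tame tree is not among them. Kruskal's theorem therefore gives a finite list of forbidden minors, but does not identify it. Our first result is the classification.

\begin{theoremA}
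For a connected quiver $Q$ and any field $K$, the following are equivalent.
\begin{enumerate}[(a)]
\item $Q$ has finite multiplicative type.
\item $Q$ is a tree, and its walk functors have only finitely many rank functions.
\item $Q$ is a tree, and $\one_Q$ is preprojective or preinjective. (Theorems \ref{thm:finite} and \ref{thm:infinite})
\item $Q$ is a tree, and none of the 73 trees of Definition \ref{def:forbidden} is a minor of $Q$. (Theorem \ref{thm:minors})
\end{enumerate}
\end{theoremA}

A tree has a unique sink exactly when $\one$ is injective, so the theorem of \cite{Kin10} is the first case of (c). Of the 73 forbidden trees, 65 are Euclidean and 8 are wild. Our second result answers the three questions above for every quiver of finite multiplicative type. It uses a natural partial order on walk functors, defined in Section \ref{sec:order}.

\begin{theoremB}
Suppose that $Q$ satisfies the conditions of Theorem A, and let $\W$ be its finite poset of walk functors.
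\begin{enumerate}[(a)]
\item Every rank functor on $Q$ is isomorphic to a walk functor. (Theorem \ref{thm:functors})
\item Every homomorphism from $R(Q)$ to an integral domain factors through some $r_F$ with $F\in\W$, and these functions give a ring isomorphism $R(Q)_{red}\cong\Z^{\W}$. (Theorem \ref{thm:ring})
\item Each $F\in\W$ has an associated indecomposable $M_F$ with the following property. If $F$ is minimal among the walk functors which do not vanish on $V$, then for all large $m$
\[
V^{\otimes m}\cong M_F^{\oplus r_F(V)^m}\oplus V',\qquad F(V')=0 .
\]
(Theorem \ref{thm:split})
\end{enumerate}
\end{theoremB}

For the global rank functor we have $M_F\cong\one$, so (c) extends the direct summand theorem of \cite{Kin08} to all rank functors on $Q$. Theorem B is deduced from a nilpotence theorem for morphisms (Theorem \ref{thm:nilpotence}), whose proof is elementary and does not use the results of \cite{Kin10}. Auslander--Reiten theory enters only in the last two sections.

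Subquotient functors attached to walks go back to the functorial filtrations of Gelfand--Ponomarev \cite{GP} and Ringel \cite{Rin}. Zigzags are also used to compute generalized ranks of persistence modules \cite{DKM,DX}. Linearizations of quivers over $Q$, such as our representation $C$, appear in \cite{Kin10,KS}. Our representation $E$ plays a role like that of the dual of a path in the homomorphism dualities of Ne\v{s}et\v{r}il and Tardif \cite{NT}.

\section{Definitions}

A quiver of finite multiplicative type is a tree \cite{Kin10}, so from now on $Q$ is a tree. Paths are oriented unless they are described as branches or subgraphs, and $V_p$ is the linear map which $V$ assigns to a path $p$. The duality $D\colon\rep(Q)\to\rep(Q^{op})$ respects tensor products.

\subsection{Walk functors}

Let $Z\to Q$ be a walk. Number the vertices of $Z$ consecutively as $0,\dots,n$, and let $x_t$ be the image of $t$. We allow $n=0$. Each interval of $Z$ gives a \textbf{subwalk}.

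A \textbf{section} of $V$ along $Z$ is a family of vectors $v_t\in V_{x_t}$ compatible with the arrows of $Z$. A \textbf{functional} on $V$ along $Z$ is a compatible family $\phi_t\in V_{x_t}^*$. The scalar $\phi(v)=\phi_t(v_t)$ does not depend on $t$, and we call $v$ \textbf{null} if $\phi(v)=0$ for all $\phi$. By \cite[\S5]{Kin08}, the walk functor of $Z$ is
\[
F_Z(V)=\{\text{sections along }Z\}/\{\text{null sections}\}.
\]
It is a subspace of the colimit $L_Z(V)$, which is dual to the space of functionals. In particular, every linear form on $F_Z(V)$ is induced by a functional. The product of sections induces the isomorphism $F_Z(V)\otimes F_Z(W)\cong F_Z(V\otimes W)$ of \cite[\S6]{Kin08}. Duality exchanges sections with functionals, so that $F_{Z^{op}}(DV)=F_Z(V)^*$.

\begin{lemma}\label{lem:walk}
\begin{enumerate}[(a)]
\item A section along $Z$ is null if and only if it is the sum of a section vanishing at $0$ and a section vanishing at $n$.
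\item Let $Z$ be obtained from a subwalk $I$ by adding one arrow $a$ which points away from $I$. Then $I$ and $Z$ have the same sections, and $F_Z$ is a quotient of $F_I$.
\item If instead $a$ points towards $I$, then $I$ and $Z$ have the same functionals, and $F_Z$ is a subfunctor of $F_I$. Inside $L_I(V)$, the space $F_Z(V)$ is the intersection of $F_I(V)$ with the image of $\im V_a$.
\end{enumerate}
The maps in (b) and (c) respect tensor products.
\end{lemma}

\begin{proof}
A representation of a type $A$ quiver is a direct sum of interval representations. A section is null exactly when its components in the full intervals vanish, and every other interval misses $0$ or $n$. This gives (a).

Of the remaining claims, only the last one in (c) needs proof. Let $s$ be the head of $a$, which is an end of $I$. Suppose that a section $v$ along $I$ and a vector $y\in\im V_a$ have the same image in $L_I(V)$. Then $y-v_s$ is killed by all functionals along $I$. An interval summand containing the end $s$ has either a functional or a section which is nonzero at $s$. Hence $y-v_s$ is the value at $s$ of a null section. Adding this section to $v$ gives a section which extends over $a$.
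\end{proof}

\subsection{The poset of walk functors}\label{sec:order}

For walk functors $F$ and $G$, write $F\le G$ if $F(h)\ne0$ implies $G(h)\ne0$ for every morphism $h$. Let $\W$ be the poset associated to this preorder. We fix a walk representing each element of $\W$, and use the opposite walks for $Q^{op}$. By Lemma \ref{lem:walk}, we have $F_Z\le F_I$ for each subwalk $I$ of $Z$. Put
\[
\W(h)=\{F\in\W \mid F(h)\ne0\},\qquad \W(V)=\W(\mathrm{id}_V).
\]
These sets are closed upwards, and $\W(h\otimes h')=\W(h)\cap\W(h')$. The walks of length zero give the functors $V\mapsto V_x$, so $\W(h)$ is empty only for $h=0$.

For representations $M_1,\dots,M_k$, let $\gen{M_1,\dots,M_k}$ be the class of morphisms which factor through some $\bigoplus M_i\otimes Y_i$. This class is closed under sums, and under composing or tensoring with arbitrary morphisms.

\section{Construction of the Standard Representations}

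Fix a walk $Z$ and write $F=F_Z$. For a vertex $x$ of $Q$, put
\[
Z_x=\{t \mid \text{there is a path from $x_t$ to $x$}\}\subseteq\{0,\dots,n\}.
\]
The maximal intervals in $Z_x$ are the \textbf{blocks} at $x$, and the maximal intervals in its complement are the \textbf{gaps} at $x$. An arrow $x\to y$ gives $Z_x\subseteq Z_y$. So each block at $x$ lies in a block at $y$, and each gap at $y$ lies in a gap at $x$.

Let $C=C_Z$ be the representation in which $C_x$ has the blocks at $x$ as a basis, and an arrow sends a block to the block containing it. It is a coalgebra: we have $\varepsilon\colon C\to\one$ and $\Delta\colon C\to C\otimes C$, given on blocks by $I\mapsto1$ and $I\mapsto I\otimes I$.

\begin{lemma}\label{lem:C}
\begin{enumerate}[(a)]
\item $\Hom(C,V)$ is naturally the space of sections of $V$ along $Z$.
\item $F(\varepsilon)$ is an isomorphism $F(C)\cong K$.
\item A morphism $h\colon V\to W$ lies in $\gen{C}$ if and only if it lifts along $1\otimes\varepsilon\colon W\otimes C\to W$.
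\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_t$ be the block at $x_t$ containing $t$. Then $\gamma=(I_t)$ is a section of $C$, and a morphism $f$ gives the section $f(\gamma)$. Conversely, a section $v$ gives the morphism sending a block $I$ at $x$ to $V_p(v_t)$, where $t\in I$ and $p$ is the path from $x_t$ to $x$. As $Q$ is a tree, all arrows within $I$ point towards $x$, so the choice of $t$ does not matter. This proves (a).

Let $v_t=\sum_I c_{t,I}I$ be a section of $C$. Put
\[
v_t^-=\sum_{I<t}c_{t,I}(I-I_t),\qquad v_t^+=\sum_{I>t}c_{t,I}(I-I_t).
\]
Along an arrow $t\to t'$ of $Z$, a block to the left of $t$ maps either to $I_{t'}$ or to a block to the left of $t'$, and likewise on the right. So $v^-$ and $v^+$ are sections. They vanish at $0$ and $n$ respectively, and $v=v^-+v^++\varepsilon(v)\gamma$. This proves (b).

For (c), if $h=h_2h_1$ factors through $Y\otimes C$, then $(h_2\otimes1)(1\otimes\Delta)h_1$ is a lift. The converse is clear.
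\end{proof}

Dually, let $A=A_Z=D(C_{Z^{op}})$. Thus $A_x$ is the space of functions on the set of maximal intervals of
\[
Z^x=\{t\mid\text{there is a path from $x$ to $x_t$}\}.
\]
It is an algebra, with unit $u\colon\one\to A$ and product $\mu$. We have $F(A)=K$, and a morphism lies in $\gen{A}$ exactly when it extends along $1\otimes u$. We identify morphisms $V\to A$ with functionals along $Z$. A functional $\phi$ sends $v\in V_x$ to the function $J\mapsto\phi_t(V_pv)$, where $t\in J$ and $p$ is the path from $x$ to $x_t$. The \textbf{product} $\mu(\phi\otimes\phi')$ of two such morphisms corresponds to the tensor product of functionals.

\begin{definition}
Since $F(C\otimes A)=K$, exactly one indecomposable summand of $C\otimes A$ is not killed by $F$. It is the \textbf{standard representation} $M_F$, and $F(M_F)=K$.
\end{definition}

\begin{lemma}\label{lem:M}
If $F(h)\ne0$, then the identity of $M_F$ factors through $h\otimes\mathrm{id}_Y$ for some $Y$. Consequently, a walk functor $G$ satisfies $G(M_F)\ne0$ if and only if $G\ge F$.
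\end{lemma}

\begin{proof}
Composing $h$ with a section and a functional, we get $f\colon C\to A$ with $F(f)=1$. The endomorphism $(1\otimes\mu)(1\otimes f\otimes1)(\Delta\otimes1)$ of $C\otimes A$ induces the identity of $F(C\otimes A)$. Its component $M_F\to M_F$ is therefore not nilpotent, and so is invertible. The second statement follows from the first.
\end{proof}

In particular, walk functors with the same rank function give the same element of $\W$.

We need one more representation. Let $E=E_Z$ have as $E_x$ the space of functions on the set of gaps at $x$, with arrows acting by pullback. Let $e\colon\one\to E$ be given by the constant functions. Part (b) of the next lemma drives the induction in Section \ref{sec:powers}: the morphism $e$ is killed by $F$, yet it can be cancelled modulo $\gen{C}$.

\begin{lemma}\label{lem:E}
\begin{enumerate}[(a)]
\item $F(E)=0$.
\item If $h\otimes e\in\gen{C}$, then $h\in\gen{C}$.
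\item Every morphism $v\colon\one\to V$ with $F(v)=0$ factors through $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) No gap at $x_t$ contains $t$. So a section of $E$ is the sum of its restriction to the gaps left of $t$ and its restriction to the gaps right of $t$. Both restrictions are sections. The first vanishes at $0$ and the second at $n$.

(b) Let $h\colon V\to W$, and let $g\colon V\to W\otimes E\otimes C$ lift $h\otimes e$. At a vertex $x$, the morphism $g$ is a family of maps $g_{\Gamma,I}\colon V_x\to W_x$, indexed by gaps $\Gamma$ and blocks $I$, with $\sum_Ig_{\Gamma,I}=h_x$ for each $\Gamma$. For $t$ in a gap $\Gamma$, put
\[
c^x_t=\sum_{I<t}g_{\Gamma,I},\qquad\text{and put}\qquad c^x_{-1}=0,\quad c^x_{n+1}=h_x .
\]
Then $c^x_t=c^x_{t+1}$ whenever both are defined. For an arrow $a\colon x\to y$, we have $c^y_tV_a=W_ac^x_t$ whenever $c^y_t$ is defined. This holds because $g$ is a morphism, and because a block at $x$ lies on the same side of $t$ as the block at $y$ containing it. Define
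\[
h'_x(v)=\sum_{I=[i,j]}\bigl(c^x_{j+1}-c^x_{i-1}\bigr)(v)\otimes I\ \in W_x\otimes C_x .
\]
Telescoping over the blocks at $x$ inside a given block at $y$ shows that $h'$ is a morphism. Telescoping over all blocks shows that $(1\otimes\varepsilon)h'=h$. (If there are no blocks at $x$, then $h_x=c^x_{n+1}=c^x_{-1}=0$.)

(c) Write $v_x$ for the image of $1$ in $V_x$. By Lemma \ref{lem:walk}(a), there is a section $w$ along $Z$ with $w_0=0$ and $w_n=v_{x_n}$. For $t\in Z_x$ let $w^x_t$ be the image of $w_t$ in $V_x$, and put $w^x_{-1}=0$ and $w^x_{n+1}=v_x$. Again $w^x_t=w^x_{t+1}$ whenever both are defined. Send the characteristic function of a gap $[i,j]$ at $x$ to $w^x_{j+1}-w^x_{i-1}$. By telescoping, this defines a morphism $E\to V$ whose composite with $e$ is $v$.
\end{proof}

\section{Tensor Powers of a Morphism}\label{sec:powers}

Our first aim is to construct functionals on tensor powers which are killed by a prescribed walk functor. We begin in type $A$.

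\begin{lemma}\label{lem:linked}
Let $V$ be a representation of a type $A$ quiver $Z$, let $t$ be a vertex, and let $U\subseteq V_t$ be a subspace. Call a vector \textbf{linked} if it is the last value of a section, along some walk in $Z$ starting at $t$, whose first value lies in $U$. Suppose that $\lambda\in F_Z(V)^*$ vanishes on every section with linked values. Then for some $m\geq 1$ there is a functional $\phi$ on $V^{\otimes m}$ which induces $\lambda^{\otimes m}$ and has $\phi_t(U^{\otimes m})=0$.
\end{lemma}

\begin{proof}
Let $I$ be an interval of $Z$. If one value of a section along $I$ is linked, then all are. By Lemma \ref{lem:walk}(a), this property depends only on the class of the section in $F_I(V)$, so we may speak of linked classes. We prove the following by descending induction on $I$. For each subspace $N\subseteq F_I(V)$ of linked classes, there is a functional $\phi$ along $Z$ on some $V^{\otimes m}$ which induces $\lambda^{\otimes m}$, and whose restriction to $I$ kills $N^{\otimes m}$. The lemma is the case $I=\{t\}$ and $N=U$.

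For $I=Z$, take any functional inducing $\lambda$. If an arrow adjacent to $I$ points away from $I$, add it to $I$ and apply the induction hypothesis to the image of $N$.

Otherwise there are one or two arrows $a_j$ adjacent to $I$, and they point towards $I$. Let $I_j$ be obtained by adding $a_j$ to $I$, and put $N_j=N\cap F_{I_j}(V)$. Induction gives a functional $\phi_j$ on $V^{\otimes m_j}$ which induces $\lambda^{\otimes m_j}$ and kills $N_j^{\otimes m_j}$. By Lemma \ref{lem:walk}(c), the intersection in $L_I(V^{\otimes m_j})$ of $N^{\otimes m_j}$ with the image of the arrow $a_j$ is
\[
N^{\otimes m_j}\cap F_{I_j}(V)^{\otimes m_j}=N_j^{\otimes m_j}.
\]
So there is a functional $\psi_j$ along $I$ which agrees with $\phi_j$ on $N^{\otimes m_j}$ and kills the image of $a_j$. The product $\psi=\bigotimes_j\psi_j$ kills the images of all the $a_j$, so it extends by zero to a functional along $Z$. This extension vanishes at some vertex, so it induces zero on $F_Z$. Now take $\phi=\bigotimes_j\phi_j-\psi$.
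\end{proof}

\begin{prop}\label{prop:separate}
Let $h\colon V\to W$ be a morphism, let $F=F_Z$ be minimal in $\W(h)$, and let $\lambda\in F(V)^*$ factor through $F(h)$. Let $G$ be a walk functor with $G(C_Z)=0$. Then for some $m\geq 1$ there is $\phi\colon V^{\otimes m}\to A_Z$ with $F(\phi)=\lambda^{\otimes m}$ and $G(\phi)=0$.
\end{prop}

\begin{proof}
Let $G=F_{Z'}$, where $Z'$ has vertices $0,\dots,n'$ lying over $x'_0,\dots,x'_{n'}$. Form a graph whose vertices are the pairs $(s,J)$, where $J$ is a maximal interval of $Z^{x'_s}$. For each arrow $s\to s'$ of $Z'$, join $(s,J)$ to $(s',J')$ if $J'\subseteq J$. The sections of $A_Z$ along $Z'$ are the functions on this graph which are constant on components. Call a component \emph{long} if it meets both $s=0$ and $s=n'$. By Lemma \ref{lem:walk}(a), a section of $A_Z$ is null if and only if it vanishes on all long components.

Fix a long component $Y$. Choose $(n',J)\in Y$ and $t\in J$, and let $p$ be the path from $x'_{n'}$ to $x_t$. If $X$ is any representation, $\psi$ a functional on $X$ along $Z$, and $v$ a section of $X$ along $Z'$, then the section $\psi(v)$ of $A_Z$ takes the value $\psi_t(X_pv_{n'})$ on $Y$. In particular,
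\begin{equation}\label{eq:null}
\psi_t(X_pv_{n'})=0\quad\text{if $v$ is null along $Z'$.}
\end{equation}

Let $U\subseteq V_{x_t}$ consist of the vectors $V_pv_{n'}$, for all sections $v$ of $V$ along $Z'$. We check the hypothesis of Lemma \ref{lem:linked} for the pullback of $V$ to $Z$. A section $w$ along $Z$ with linked values extends to a section $w''$ along a walk $Z''$ of the following form: first $Z'$, then $p$, then a walk in $Z$ from $t$ to $0$, and finally $Z$. The functor $H=F_{Z''}$ satisfies $H\le F$ and $H\le G$. Since $F(C_Z)\neq 0$ and $G(C_Z)=0$, we have $F\not\le G$, and hence $H<F$. By minimality of $F$, we get $H(h)=0$.

Thus $h(w'')=b+c$, where the sections $b$ and $c$ vanish at the first and last vertex of $Z''$ respectively. The restriction of $c$ to the final copy of $Z$ is null. So is the restriction of $b$: a functional $\psi$ along $Z$ takes the value $\psi_t(W_pb_{n'})$ on it, and this is zero by \eqref{eq:null}. Therefore $F(h)$ kills the class of $w$, and so does $\lambda$.

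Lemma \ref{lem:linked} now gives $\phi_Y\colon V^{\otimes m}\to A_Z$ which induces $\lambda^{\otimes m}$ and whose component at $t$ kills $U^{\otimes m}$. The sections of $V^{\otimes m}$ along $Z'$ are spanned by products of sections and by null sections. Using \eqref{eq:null}, we see that $\phi_Y(v)$ vanishes on $Y$ for all of them. Let $\phi$ be the product of the $\phi_Y$ over all long components. If there are none, any functional inducing $\lambda$ will do.
\end{proof}

\begin{theorem}\label{thm:nilpotence}
Suppose that $\W$ is finite, and let $h\colon V\to W$ be a morphism.
\begin{enumerate}[(a)]
\item If $F$ is minimal in $\W(h)$, then for all large $m$ there is a morphism $h'\colon V^{\otimes m}\to W^{\otimes m}$ which factors through a direct sum of copies of $M_F$ and has $F(h')=F(h^{\otimes m})$.
\item For all large $m$ we have $h^{\otimes m}\in\gen{M_G\mid G\in\W(h)}$.
\end{enumerate}
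\end{theorem}

\begin{proof}
We use induction on the size of $\W(h)$, for $Q$ and $Q^{op}$ together. If $\W(h)$ is empty, then $h=0$. Otherwise let $F=F_Z$ be minimal in $\W(h)$, and write $C,A,E,M$ for the representations attached to $Z$. Let $\Lambda\subseteq F(V)^*$ be the space of linear forms which factor through $F(h)$, and let $\lambda\in\Lambda$.

Choose $\phi_0\colon W\to A$ with $F(\phi_0h)=\lambda$. Multiply $\phi_0h$ by the morphisms of Proposition \ref{prop:separate}, one for each $G\in\W$ with $G(C)=0$. We obtain $\phi\colon V^{\otimes m}\to A$ such that
\[
F(\phi)=\lambda^{\otimes m},\qquad\W(\phi)\subseteq\W(h)\cap\W(C).
\]
By Lemma \ref{lem:E}(a), the set $\W(\phi\otimes e)$ is contained in $\W(\phi)\setminus\{F\}$. The induction hypothesis gives, for some $k$,
\[
(\phi\otimes e)^{\otimes k}\in\gen{M_G\mid G\in\W(C)}\subseteq\gen{C},
\]
where the inclusion comes from Lemma \ref{lem:M}. Applying Lemma \ref{lem:E}(b) $k$ times, we get $\phi^{\otimes k}\in\gen{C}$. So the product of $k$ copies of $\phi$ lifts to $A\otimes C$. Projecting to $M$ gives $g\colon V^{\otimes mk}\to M$ with $F(g)=\lambda^{\otimes mk}$.

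Let $\Lambda_m\subseteq(F(V)^*)^{\otimes m}$ be the space of all $F(g)$ with $g\colon V^{\otimes m}\to M$. It is stable under permutation of the factors. Moreover $\Lambda_m\otimes F(V)^*\subseteq\Lambda_{m+1}$, because each form on $F(V)$ is induced by a morphism $V\to A$, and $\mu$ gives a morphism $M\otimes A\to M$ on which $F$ is nonzero. We have shown that each element of a basis of $\Lambda$ has a tensor power in some $\Lambda_m$. By the pigeonhole principle, $\Lambda^{\otimes m}\subseteq\Lambda_m$ for all large $m$.

Apply the same argument to $Dh$. It shows that for large $m$, each vector of $(\im F(h))^{\otimes m}$ is the image of $1\in F(M)$ under a morphism $M\to W^{\otimes m}$. Since $F(h)^{\otimes m}$ lies in $(\im F(h))^{\otimes m}\otimes\Lambda^{\otimes m}$, this proves (a).

Finally, $\W(h')\subseteq\W(M)\subseteq\W(h)$ by Lemma \ref{lem:M}. Hence $h''=h^{\otimes m}-h'$ has $\W(h'')\subseteq\W(h)\setminus\{F\}$. By induction, some $(h'')^{\otimes k}$ lies in $\gen{M_G\mid G\in\W(h)}$. So does $h'$, and therefore so does $h^{\otimes mk}=(h'+h'')^{\otimes k}$.
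\end{proof}

\section{Application to Representation Rings}

Throughout this section we assume that $\W$ is finite. The next three theorems make up Theorem B.

\begin{theorem}\label{thm:split}
If $F$ is minimal in $\W(V)$, then for all large $m$ we have $V^{\otimes m}\cong M_F^{\oplus r_F(V)^m}\oplus V'$ with $F(V')=0$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:nilpotence}(a) gives an endomorphism $h'$ of $V^{\otimes m}$ which factors through a sum of copies of $M_F$ and has $F(h')=\mathrm{id}$. By Fitting's lemma, $V^{\otimes m}=V''\oplus V'$, where $h'$ is invertible on $V''$ and nilpotent on $V'$. Then $F(V')=0$, and $V''$ is a sum of copies of $M_F$. We count the copies by applying $r_F$.
\end{proof}

\begin{theorem}\label{thm:ring}
Every ring homomorphism $\chi$ from $R(Q)$ to an integral domain factors through $r_F$ for some $F\in\W$. The map $(r_F)_{F\in\W}$ induces an isomorphism $R(Q)_{red}\cong\Z^{\W}$, and the $M_F$ form a basis of $R(Q)_{red}$.
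\end{theorem}

\begin{proof}
Among the representations with $\chi(V)\ne0$, choose one with $\W(V)$ minimal. Let $F$ be minimal in $\W(V)$. We claim that for every $W$ and all large $m$,
\[
\chi(V)^m\chi(W)^m=\chi(M_F)\,r_F(V)^m\,r_F(W)^m .
\]
If $F(W)=0$, then $\W(V\otimes W)\subsetneq\W(V)$ and both sides vanish. Otherwise, apply Theorem \ref{thm:split} to $V\otimes W$. The complement $V'$ has $\W(V')\subsetneq\W(V)$, so $\chi(V')=0$, and the claim follows.

Comparing with the case $W=\one$, we find that $\chi(W)^m=r_F(W)^m$ in the domain for all large $m$. Hence $\chi(W)=r_F(W)$ there.

Every prime ideal of $R(Q)$ therefore contains the kernel of some $r_F$, so the common kernel of the $r_F$ is the nilradical. The matrix $(r_G(M_F))$ is unitriangular by Lemma \ref{lem:M}, which gives the remaining claims.
\end{proof}

\begin{theorem}\label{thm:functors}
Every rank functor $H$ on $Q$ is isomorphic to a walk functor.
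\end{theorem}

\begin{proof}
By Theorem \ref{thm:ring}, we have $r_H=r_F$ for some $F=F_Z$. We show that $H$ and $F$ kill the same morphisms. If $F(h)\ne0$, then $H(h)\ne0$ by Lemma \ref{lem:M}, since $H(M_F)\ne0$. If $F(h)=0$, then no $G\in\W(h)$ satisfies $G\le F$. So $r_H(M_G)=r_F(M_G)=0$ for all these $G$, and Theorem \ref{thm:nilpotence}(b) gives $H(h)^{\otimes m}=0$.

Evaluation on a generator of the line $H(C_Z)$ gives a natural map $\Hom(C_Z,V)\to H(V)$. By the above, its kernel consists of the null sections. It thus induces an injection $F(V)\to H(V)$ between spaces of the same dimension.
\end{proof}

\begin{example}
The tensor power in Theorem \ref{thm:split} cannot be omitted. On the three subspace quiver, let $V$ be given by three distinct lines in a plane, and let $F$ be the image of the first arrow. Then $F$ is minimal in $\W(V)$, and $M_F$ is the indecomposable supported on that arrow. The representation $V$ is indecomposable, while $V^{\otimes2}$ has $M_F$ as a summand exactly once.
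\end{example}

\section{Trees with Finitely Many Walk Functors}

We use the following standard facts about a quiver without oriented cycles \cite[Ch.~VIII]{ARS}. Here $\tau$ is the Auslander--Reiten translation, and an indecomposable is \textbf{regular} if it is neither preprojective nor preinjective.
\begin{enumerate}[(i)]
\item If $X$ is preprojective, only finitely many indecomposables have a nonzero map to $X$. They can be numbered so that every nonzero map between distinct ones increases the number. The dual statement holds for preinjectives.
\item If $X_0$ is regular, its Auslander--Reiten component is a tube or has the form $\Z A_\infty$. So there are pairwise non-isomorphic regular representations $X_0\subset X_1\subset\cdots$ and almost split sequences
\[
0\to X_k\to X_{k+1}\oplus\tau^{-1}X_{k-1}\to\tau^{-1}X_k\to0\qquad(k\geq 0),
\]
where $X_{-1}$ is indecomposable or zero. The dual statement also holds.
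\item For regular $X$, we have $\Ext^1(\tau^{-1}X,V)\cong\Hom(V,X)^*$, naturally in $V$.
\end{enumerate}

\begin{theorem}\label{thm:finite}
If $\one$ is preprojective or preinjective, then there are only finitely many walk functors up to isomorphism.
\end{theorem}

\begin{proof}
By duality we may assume that $\one$ is preprojective. Let $F=F_Z$. Since $\Hom(C_Z,\one)=K$, exactly one indecomposable summand $X$ of $C_Z$ has a nonzero map to $\one$. By Lemma \ref{lem:C}, the functor $F$ kills the other summands and is generated by the line $F(X)$. Thus
\[
F\cong\Hom(X,-)/N_F,\qquad N_F(V)=\{f\colon X\to V\mid F(f)=0\}.
\]
We call $X$ the \textbf{top} of $F$. It depends only on the isomorphism class of $F$. Indeed, if $F$ is also generated by $F(X')$ with $X'$ indecomposable, then some composite $X\to X'\to X$ is not killed by $F$, and so is invertible.

An isomorphism between walk functors, scaled to be the identity on $F(\one)$, respects tensor products. By naturality it is enough to check this on $F(X)\otimes F(X)$, and $\varepsilon\otimes\varepsilon$ identifies that line with $F(\one)$.

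By (i), there are finitely many possible tops. We show by induction along the numbering in (i) that each $X$ is the top of only finitely many isomorphism classes. Call a walk functor \emph{primitive} if it comes from a walk of length zero, or if it is a proper subfunctor $F_Z\subsetneq F_I$ as in Lemma \ref{lem:walk}(c).

First we show that there are finitely many primitive classes with top $X$. Let $F\subsetneq G$ be as in the definition, and let $X'$ be the top of $G$. There is a nonzero map $X'\to X$ because $G(X)\ne0$. Also $X'\not\cong X$, since otherwise $F(X)=G(X)$ would generate $G$. By induction there are finitely many possibilities for $G$.

So fix $G$, and let $F_0,\dots,F_k$ be distinct tensor subfunctors of $G$, each generated by a line $F_j(X)\subseteq G(X)$. These lines are distinct, and we claim that they are linearly independent. If a generator $v$ of $F_0(X)$ lay in $\sum_{j>0}F_j(X)$, then $F_0\subseteq\sum_{j>0}F_j$, and so
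\[
v^{\otimes k}\in\sum_{j>0}F_j(X)^{\otimes k}.
\]
Choose linear forms $\lambda_j$ on $G(X)$ with $\lambda_j(v)=1$ and $\lambda_j(F_j(X))=0$. Applying $\lambda_1\otimes\cdots\otimes\lambda_k$ gives a contradiction. Hence there are at most $\dim G(X)$ such subfunctors.

It remains to show that each $N_F$ is a sum of subfunctors $N_{F'}$, with $F'$ primitive and with the same top as $F$. We use induction on the length $n$ of the walk $Z$, the case $n=0$ being clear. If one of the end arrows of $Z$ points towards the rest of $Z$, then $F$ is either primitive or equal to the functor of a shorter walk. Otherwise $n\ge2$ and both end arrows point outwards. Then $Z$ and its subwalks $Z'=[1,n]$ and $Z''=[0,n-1]$ have the same sections, hence the same $C$ and the same top. By Lemma \ref{lem:walk}, a section is null along $Z$ exactly when it is the sum of one null along $Z'$ and one null along $Z''$. So $N_F=N_{F_{Z'}}+N_{F_{Z''}}$.
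\end{proof}

\begin{theorem}\label{thm:infinite}
If $\W$ is finite, then $\one$ is not regular.
\end{theorem}

\begin{proof}
A \emph{function algebra} is a representation $B$ in which each $B_x$ is the algebra of functions on a finite set and the arrows act by pullback. Call it \emph{connected} if $\Hom(\one,B)=K$. In that case, let $B^\circ$ be the unique indecomposable summand of $B$ which receives a nonzero map from $\one$. Every function algebra is a direct sum of connected ones. Each $E_Z$ is a function algebra, and $\one$ and the $A_Z$ are connected ones.

We claim that each $B^\circ$ is isomorphic to $A_Z^\circ$ for one of the finitely many walks $Z$ representing $\W$. The unit $u_B$ factors through its tensor powers, so Theorem \ref{thm:nilpotence}(b) puts it in $\gen{A_Z\mid F_Z(u_B)\ne0}$. It is therefore a sum of morphisms $\one\to A_Z\to B$ with $F_Z(u_B)\ne0$, and one of these is nonzero. For this $Z$ there is also a functional $B\to A_Z$ whose composite with $u_B$ is nonzero. The resulting endomorphism of $B^\circ$ acts nontrivially on the line $\Hom(\one,B^\circ)$ and factors through $A_Z^\circ$. It is invertible, which proves the claim.

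Now suppose that $X_0=\one$ is regular, and take $X_k$ as in (ii). We show that every $X_k$ has the form $B^\circ$, which contradicts the claim. This is clear for $k=0$. If it holds for $k$, then $X_k\cong A_Z^\circ$ for some walk $Z$. Pasting together the almost split sequences in (ii) gives a non-split exact sequence
\[
0\to\one\xrightarrow{\ \iota\ }X_{k+1}\oplus\tau^{-1}X_{-1}\to\tau^{-1}X_k\to0 .
\]
Under (iii), its class is a nonzero linear form on the line $\Hom(\one,X_k)$. Hence a morphism $v\colon\one\to V$ factors through $\iota$ if and only if $gv=0$ for all $g\colon V\to X_k$. This in turn holds if and only if $F_Z(v)=0$.

By Lemma \ref{lem:E}(a) and (c), the morphisms $\iota$ and $e\colon\one\to E_Z$ thus factor through each other. The map $\iota$ is left minimal, since the sequence does not split and $\tau^{-1}X_k$ is indecomposable. So $X_{k+1}$ is a summand of $E_Z$. It receives a nonzero map from $\one$, and hence it is $B^\circ$ for a connected summand $B$ of $E_Z$.
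\end{proof}

\begin{proof}[Proof of the equivalence of (a), (b) and (c) in Theorem A]
If (a) holds, then $Q$ is a tree and $R(Q)$ has only finitely many homomorphisms to $\Z$, so (b) holds. By Lemma \ref{lem:M}, condition (b) implies that $\W$ is finite. Finiteness of $\W$ implies (a) by Theorem \ref{thm:ring}, and it is equivalent to (c) by Theorems \ref{thm:finite} and \ref{thm:infinite}.
\end{proof}

\section{Forbidden Minors}

A \textbf{minor} of a tree is obtained by contracting arrows. Contracting an arrow $a$ corresponds to passing to the full tensor subcategory on which $V_a$ is invertible. The representation ring of a minor is thus a subring of $R(Q)$, and finite multiplicative type passes to minors, as shown in \cite{Kin10}.

A \textbf{star} is a tree made of unbranched arms attached at a center $c$. We record an arm as a word, read from the center, with $\ii$ for an arrow pointing in towards $c$ and $\oo$ for an arrow pointing out. We write $p_j-1$ for the number of arrows on arm $j$, and $q_j$ for the number of outward ones.

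\begin{definition}\label{def:forbidden}
The \textbf{forbidden trees} are the following.
\begin{enumerate}[(a)]
\item The stars with $(p_j)=(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, oriented so that $\sum_jq_j/p_j=1$. These are $1$, $6$, $18$ and $40$ orientations of $\widetilde D_4$, $\widetilde E_6$, $\widetilde E_7$ and $\widetilde E_8$, respectively.
\item The four trees obtained from the stars
\[
(\ii,\ \oo\oo,\ \oo),\qquad(\ii\ii,\ \oo,\ \oo\oo),\qquad(\ii,\ \oo\ii,\ \oo\oo\oo),\qquad(\ii,\ \ii\oo,\ \oo\oo\oo)
\]
by adding two new vertices, each with an arrow to the end of the third arm. These two arrows form the \textbf{fork}.
\item The opposites of the four trees in (b).
\end{enumerate}
\end{definition}

We use two more standard facts \cite{BGP,DR}. The reflection functor at a sink or source $x$ replaces the dimension $d_x$ by the sum of the neighboring dimensions minus $d_x$. On indecomposables other than the simple at $x$, it preserves both regularity and non-regularity. In particular, a reflection at a sink or source of valence two carries $\one$ to $\one$. Second, on a Euclidean quiver with null root $\delta$, an indecomposable is regular if and only if the Euler form pairs its dimension vector to zero with $\delta$.

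\begin{lemma}\label{lem:bad}
On each forbidden tree, $\one$ is regular.
\end{lemma}

\begin{proof}
For a Euclidean star, the Euler form gives
\[
\gen{\delta,\underline{\dim}\,\one}=\sum_x\delta_x-\sum_a\delta_{ta}=\delta_c\Bigl(1-\sum_jq_j/p_j\Bigr),
\]
where $ta$ is the tail of $a$. This settles (a).

For the first three trees in (b), applying the inverse Coxeter transformation three, four and five times, respectively, shows that $\tau^{-k}\one$ is the identity representation $X$ of the fork for $k=3,4,5$. The center, its neighbors, the third arm and the fork span a subquiver of type $\widetilde D$. On this subquiver, $\gen{\underline{\dim}\,X,\delta}=(2+1+1)-(2+2)=0$, so $X$ is regular there. By (ii), infinitely many indecomposables map nontrivially to $X$, and infinitely many receive nonzero maps from it. This remains true over the whole tree, so $X$ and $\one$ are regular by (i). The fourth tree is a reflection of the third at a vertex of valence two, and (c) follows by duality.
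\end{proof}

\begin{lemma}\label{lem:good}
Let $c$ be a vertex of $Q$ of valence three. Suppose that each of the three branches at $c$ is either an arm, or an arm ending with an outward arrow followed by a tree oriented towards the head of that arrow. Let $q_j$ be the number of outward arrows in branch $j$, and define $p_j$ as above when the branch is an arm. Then $\one$ is not regular in each of the following cases:
\begin{enumerate}[(1)]
\item $q_1=q_2=0$;
\item $(q_1,q_2,q_3)=(0,1,1)$;
\item $(q_1,q_2,q_3)=(0,1,2)$, $p_1=2$, and branch $2$ is an arm;
\item $(q_1,q_2)=(0,1)$ and $p_1=p_2=2$;
\item $(q_1,q_2,q_3)=(0,1,2)$, $(p_1,p_2)=(3,2)$, and branch $3$ is an arm;
\item $(q_1,q_2,q_3)=(0,1,3)$, $(p_1,p_2)=(2,3)$, and branch $3$ is an arm.
\end{enumerate}
\end{lemma}

\begin{proof}
By reflections at vertices of valence two, we move the outward arrows to the start of each branch. The rest of the branch is then oriented inwards. Reflecting once at each of its vertices, beginning at the leaves, makes the dimensions there zero and turns the arrows joining it to the first part outwards. Further reflections at vertices not adjacent to the support orient all arrows away from $c$.

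Write $[l_1,l_2,l_3]$ for the identity representation of the subquiver formed by $c$ and the first $l_j$ vertices of branch $j$. We have turned $\one$ into $[q_1,q_2,q_3]$. If two of the $l_j$ are zero, then $[l_1,l_2,l_3]$ is injective. If exactly one $l_j$ is zero and that branch is an arm, the Coxeter transformation shows that $\tau^{-1}$ replaces this $l_j$ by $p_j-1$ and lowers the other two by one.

Case (1) is now immediate. In case (4) the first two entries alternate between $(0,1)$ and $(1,0)$ until the third reaches zero. In the other cases we get
\begin{align*}
(2)\quad&[0,1,1]\mapsto[p_1-1,0,0],\\
(3)\quad&[0,1,2]\mapsto[1,0,1]\mapsto[0,p_2-1,0],\\
(5)\quad&[0,1,2]\mapsto[2,0,1]\mapsto[1,1,0]\mapsto[0,0,p_3-1],\\
(6)\quad&[0,1,3]\mapsto[1,0,2]\mapsto[0,2,1]\mapsto[1,1,0]\mapsto[0,0,p_3-1].\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:minors}
A tree has finite multiplicative type if and only if none of its minors is forbidden.
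\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{lem:bad} and the equivalence of (a) and (c) in Theorem A. Suppose then that $Q$ has no forbidden minor. We show that $\one$ is not regular. This is clear if $Q$ is Dynkin, so we assume that it is not.

\emph{Trees with three leaves.} Here $Q$ is a star, say with $p_1\le p_2\le p_3$. Consider its minors of type $\widetilde E_6$ if $p_1\ge3$, of type $\widetilde E_7$ if $p_1=2$ and $p_2\ge4$, and of type $\widetilde E_8$ if $(p_1,p_2)=(2,3)$. On these minors, the sum in Definition \ref{def:forbidden}(a) is a multiple of $1/3$, $1/4$ or $1/6$ respectively. Exchanging one retained arrow for another on the same arm changes it by at most this amount. The sum is never $1$, so it is always less than $1$ or always greater than $1$. Passing to $Q^{op}$ exchanges the two possibilities, so we may assume the first. In the three cases this gives, respectively,
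\begin{gather*}
\min(q_1,2)+\min(q_2,2)+\min(q_3,2)\le2,\\
2q_1+\min(q_2,3)+\min(q_3,3)\le3,\\
3q_1+2q_2+\min(q_3,5)\le5 .
\end{gather*}
After renumbering the arms, each solution falls under case (1), (2), (3), (5) or (6) of Lemma \ref{lem:good}.

\emph{Trees with at least four leaves.} Two source leaves and two sink leaves would give the forbidden $\widetilde D_4$. So after passing to $Q^{op}$ if necessary, at most one leaf is a sink. Call two arrows \emph{divergent} if each points away from the other. If there is no divergent pair, then $Q$ has a unique sink and $\one$ is injective.

Let $a,b$ be divergent. A leaf is \emph{between} them if it lies in the component of $Q\setminus\{a,b\}$ containing their tails. Two source leaves between $a$ and $b$ would give the forbidden $\widetilde D_4$. A sink leaf cannot lie between them either. Its arrow $a'$ would be divergent from both $a$ and $b$, and of the three or more source leaves, two would lie between $a'$ and $a$ or between $a'$ and $b$. So at most one leaf lies between any divergent pair.

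Choose $a,b$ divergent and as far apart as possible. Then the parts of $Q$ beyond $a$ and $b$ are oriented towards the heads of $a$ and $b$. If no leaf lies between $a$ and $b$, reflections at vertices of valence two turn $Q$ into a tree with a unique sink, and we are done.

Otherwise exactly one arm is attached between $a$ and $b$, at a vertex $c$. Call it branch $1$. It has no outward arrow, for then each branch at $c$ would contain only one leaf. We are thus in the setting of Lemma \ref{lem:good}, with $q_1=0$ and $q_2,q_3\ge1$. One branch, say the third, is not an arm, and so it has a fork as a minor.

The first tree of Definition \ref{def:forbidden}(b) is not a minor, so $q_2=1$. If $q_3=1$, we are in case (2). Suppose that $q_3\ge2$. The same tree, with branches $2$ and $3$ exchanged, forces branch $2$ to be an arm, and the second tree forces $p_1=2$. If $q_3=2$, we are in case (3). If $q_3\ge3$, the last two trees force $p_2=2$, and we are in case (4).
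\end{proof}

This completes the proof of Theorem A. In particular, finite multiplicative type does not depend on the field. The proof also lists the quivers which have it. Up to passing to the opposite quiver, they are the Dynkin quivers, the trees which acquire a unique sink after reflections at vertices of valence two, and the trees of Lemma \ref{lem:good}.

\end{document}
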